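\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notes}[thm]{Notes}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Prf}{\noindent\textbf{Proof.\ }}
\newcommand{\bx}{\strut\hfill$\blacksquare$\medbreak}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fu}{\bbF_\omega}
\newcommand{\fnplus}{\bbF_n^+}
\newcommand{\fsulam}{\fS_{\omega,\Lambda}}
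\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Iso}{\operatorname{Iso}}

\begin{document}

\title[Idempotents and invariants for bilateral weighted shifts]{On idempotents and unitary invariants for noncommutative bilateral weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kribs proved that a noncommutative bilateral weighted shift commutes with a non-trivial projection exactly when its infinite word and its weights are both periodic. We compute the whole commutant and take up the same question for idempotents. For an aperiodic word the commutant is scalar. For every periodic word, the weights which admit a non-trivial commuting idempotent form a complete analytic set. Thus no Borel condition on the weights can extend the theorems of Nikolskii and Kribs from projections to idempotents, even for classical invertible bilateral shifts. We also address two problems of Kribs on the weakly closed algebras of these shifts. For finitely many generators, the weighted tree, up to permutation and rescaling of the letters, is a complete unitary invariant of the algebra. For two or more generators the algebra is always reflexive, but it need not be hyper-reflexive.
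\end{abstract}

\maketitle

In \cite{Kribs}, Kribs associated an $n$-tuple of weighted shifts with each infinite word $\omega$ and family of weights $\Lambda$. His main theorem determines when the weak operator topology closed algebra $\fsulam$ generated by the tuple has reducing subspaces, and it generalizes a theorem of Nikolskii \cite{Nikol}. It may be read as a description of the unitaries which commute with $\fsulam$. In this paper we extend it in two directions. We replace commuting unitaries by arbitrary commuting operators, and in particular orthogonal decompositions by arbitrary direct sum decompositions. We also determine when some unitary carries one of these algebras onto another.

The first section describes the results and the earlier work. In the second we fix notation and derive two series expansions. The third section contains the main results, and the last gives examples and open problems.

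\section{Introduction}\label{S:intro}

Nikolskii's Theorem says that an injective bilateral weighted shift is reducible if and only if the moduli of its weights are periodic. By \cite[Theorem~3.10]{Kribs}, for $n\geq2$ the algebra $\fsulam$ is reducible if and only if $\omega$ and $\Lambda$ are both periodic. Reducibility is not preserved by similarity. The corresponding invariant notion is \emph{strong reducibility} \cite{Gil}: the commutant contains an idempotent other than $0$ and $I$. Equivalently, the space is the direct sum, not necessarily orthogonal, of two non-trivial invariant subspaces.

For $n=1$ the commutant is an algebra of formal Laurent series \cite{Gellar,Shields}. A non-invertible injective bilateral shift is never strongly reducible \cite{Herrero}; see \cite{FJMS} for a recent counterpart in the hyperfinite II$_1$ factor. Among invertible shifts, Muckenhoupt's condition $A_2$ gives many which are irreducible and yet strongly reducible (Example~\ref{eg:power}). One would like a necessary and sufficient condition on the weights, as in the theorems of Nikolskii and Kribs.

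Theorem~\ref{commutant} gives the commutant of $\fsulam$ for every $n$. It contains Kribs's theorem, and it shows that aperiodic words never produce strongly reducible shifts. Our central result, Theorem~\ref{mainthm}, shows that for periodic words the desired condition does not exist: the set of strongly reducible weights is complete analytic, and so is not Borel. This excludes every criterion built from continuous functions of the weights by countably many quantifiers, sums, suprema and limits. As far as we know, the result is new even for $n=1$.

Kribs asked whether $(\omega,\Lambda)$ is a complete unitary invariant of $\fsulam$, and when $\fsulam$ is reflexive or hyper-reflexive \cite[Problems 4.5 and 4.6]{Kribs}. Theorem~\ref{classify} solves the first problem for finite $n$ and arbitrary weights. The closest earlier result is the classification of noncommutative domain algebras by Arias and Latr\'emoli\`ere \cite{AL}, which concerns particular unilateral shifts. Theorem~\ref{reflexive} shows that $\fsulam$ is reflexive whenever $n\geq2$. The unweighted algebras are hyper-reflexive \cite{FK}, but Example~\ref{eg:hyper} shows that this fails in general. For commutants and algebras of unilateral weighted shifts on Fock space, see \cite{nonsa,KLP,Pop}.

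\section{Noncommutative Bilateral Weighted Shifts}\label{S:shifts}

Unless otherwise stated, $1\leq n\leq\infty$. Let $\fnplus$ be the free semigroup on $n$ letters, with unit $\phi$.

\begin{defn}[\cite{Kribs}]
For an infinite word $\omega=i_1i_2\cdots$, put $\omega_m=i_1\cdots i_m$. Let $\fu$ be the subset $\{v\omega_m^{-1}:v\in\fnplus,\ m\geq0\}$ of the free group, and let $\K_\omega$ have orthonormal basis $\{\xi_u:u\in\fu\}$. The shift $T=(T_i)$ with weights $\Lambda=\{\lambda_u\}_{u\in\fu}$ is given by
\[
T_i\xi_u=\lambda_{iu}\xi_{iu}.
\]
As in \cite{Kribs}, every $\lambda_u$ is positive and every $T_i$ is bounded. We write $\fsulam$ for the unital weak operator topology closed algebra generated by the $T_i$, and $T_v$ for the product corresponding to a word $v$.
\end{defn}

\begin{notes}\label{notes}
{\bf (i)} Each vertex $u\in\fu$ is uniquely of the form $iu'$, with $i$ a letter and $u'\in\fu$ its \emph{parent}. This makes $\fu$ a tree with labelled edges, in which any two vertices have a common ancestor. The \emph{level} of $u=v\omega_m^{-1}$ is $\ell(u)=|v|-m$. Its \emph{address} is the infinite word $vi_{m+1}i_{m+2}\cdots$, which lists the labels met in passing from $u$ to its successive ancestors. Level and address together determine a vertex.

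\noindent{\bf (ii)} Let $\Iso(\omega,\omega')$ be the set of bijections $g:\fu\to\bbF_{\omega'}$ with $g(iu)=i\,g(u)$. These preserve addresses. If $u$ and $y$ have the same address, then exactly one such $g$ sends $u$ to $y$. It maps $vu_m$ to $vy_m$, where $u_m$ and $y_m$ are the $m$th ancestors. Each $g$ changes all levels by one integer, which determines $g$. Hence $G_\omega=\Iso(\omega,\omega)$ embeds in $\bbZ$.

\noindent{\bf (iii)} The group $G_\omega$ is non-trivial exactly when $\omega$ is eventually periodic. We then call $\omega$ \emph{periodic}, and otherwise \emph{aperiodic}. For $\omega=v_0v_0\cdots$ with $v_0$ primitive, a generator is $g(u)=uv_0$. The weights have \emph{period} $k\geq1$ in the sense of \cite{Kribs} when $\lambda_{g^ku}=\lambda_u$ for all $u$.

\noindent{\bf (iv)} Define $\beta$ on $\fu$ by $\beta(\phi)=1$ and $\beta(iu)=\lambda_{iu}\beta(u)$. The orthogonal basis $\eta_u=\beta(u)\xi_u$ satisfies $T_i\eta_u=\eta_{iu}$. Primes will refer to a second shift $T'$, with data $(\omega',\Lambda')$.
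\end{notes}

\begin{prop}\label{intertwine}
A bounded operator $X:\K_\omega\to\K_{\omega'}$ satisfies $XT_i=T_i'X$ for all $i$ if and only if there are scalars $c_g$ such that
\[
X\eta_u=\sum_{g\in\Iso(\omega,\omega')}c_g\,\eta'_{gu}\qquad(u\in\fu).
\]
If $c_g\neq0$, then $\sup_u\beta'(gu)/\beta(u)<\infty$. If $c_g\ne0$ and also $X^*T_i'=T_iX^*$ for all $i$, then $\lambda'_{gu}=\lambda_u$ for all $u$.
\end{prop}

\Prf
Write $X\eta_u=\sum_yc(y,u)\eta'_y$. The intertwining relations say precisely that $c(jy,iu)$ equals $c(y,u)$ for $j=i$ and vanishes for $j\neq i$. Passing to ancestors, we see that $c(y,u)=0$ unless $y$ and $u$ have the same address, that is, unless $y=gu$ for some $g$. Also $c(gu,u)$ is constant along edges, and so is independent of $u$. The converse is immediate.

The second claim follows from $\langle X\xi_u,\xi'_{gu}\rangle=c_g\beta'(gu)/\beta(u)$. If $X^*$ is an intertwiner with coefficients $c^*$, then the conjugate of this entry equals $c^*_{g^{-1}}\beta(u)/\beta'(gu)$. So $\beta'(gu)/\beta(u)$ is constant when $c_g\neq0$, and this means that $g$ preserves the weights.
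\bx

For $z\in\bbT^n$, let $u\mapsto z^u$ be the character of the free group with $i\mapsto z_i$. Conjugation by the unitary $\xi_u\mapsto z^u\xi_u$ is the \emph{gauge automorphism} $\gamma_z$. It satisfies $\gamma_z(T_i)=z_iT_i$.

\begin{prop}\label{series}
A bounded operator $A$ belongs to $\fsulam$ if and only if there are scalars $a_v$ such that
\[
A\eta_u=\sum_{v\in\fnplus}a_v\eta_{vu}\qquad(u\in\fu).
\]
The polynomials in $T$ are weak$^*$ dense in $\fsulam$.
\end{prop}

\Prf
The condition consists of linear relations between matrix entries, and it holds for polynomials. Hence it holds on $\fsulam$. Conversely, let $A$ satisfy it. For finite $n$, the Fej\'er means of $\zeta\mapsto\gamma_{(\zeta,\ldots,\zeta)}(A)$ are the polynomials $\sum_{|v|<N}(1-|v|/N)a_vT_v$. They have norm at most $\|A\|$ and converge weak$^*$ to $A$. For $n=\infty$, first average $\gamma_z(A)$ over $\{z:z_1=\dots=z_r=1\}$. This deletes the words containing a letter greater than $r$, and the averages converge weak$^*$ to $A$ as $r\to\infty$.
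\bx

\section{Main Results}\label{S:main}

We begin with the commutant.

\begin{thm}\label{commutant}
If $\omega$ is aperiodic, then the commutant of $\fsulam$ is $\bbC I$. If $\omega$ is periodic and $g$ generates $G_\omega$, then the commutant is abelian and consists of the bounded operators of the form
\begin{equation}\label{laurent}
X\eta_u=\sum_{m\in\bbZ}c_m\eta_{g^mu}\qquad(u\in\fu).
\end{equation}
In the periodic case, put $\Sigma=\{m\in\bbZ:\sup_u\beta(g^mu)/\beta(u)<\infty\}$.
\begin{itemize}
\item[$(i)$] The commutant contains a non-scalar operator if and only if $\Sigma\neq\{0\}$.
\item[$(ii)$] If $T$ is strongly reducible, then $\Sigma$ contains $m$ and $-m$ for some $m\geq1$.
\item[$(iii)$] $T$ is reducible if and only if $\Lambda$ is periodic. If $k$ is the least period, write $\K_\omega=L^2(\bbT)\otimes\mathcal H$ so that $\xi_u\mapsto\xi_{g^ku}$ is multiplication by the variable. Then the reducing subspaces are the spaces $L^2(E)\otimes\mathcal H$, for measurable $E\subseteq\bbT$.
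\end{itemize}
\end{thm}

\Prf
The description of the commutant is Proposition~\ref{intertwine} with $T'=T$. The coefficient sequence of a product is the convolution of the coefficient sequences, so the commutant is abelian. The coefficients are supported in $\Sigma$, and for $m\in\Sigma$ the map $\eta_u\mapsto\eta_{g^mu}$ is bounded. This gives $(i)$.

If $\Sigma$ lies on one side of $0$, then the commutant embeds in the ring of formal power series, which has no non-trivial idempotents. Otherwise $\Sigma$ contains some $k>0$ and some $-l<0$. Being closed under addition, it contains $\pm kl$. This gives $(ii)$.

A commuting projection has $c_m=0$ unless $g^m$ preserves the weights. So it is scalar if $\Lambda$ is not periodic. If $k$ is the least period, then $\beta(g^{kj}u)/\beta(u)$ depends only on $j$, and so does the matrix entry of the projection at $(g^{kj}u,u)$. Thus the projection is a Laurent operator tensored with $I$. Conversely, the unitary $\xi_u\mapsto\xi_{g^ku}$ commutes with $T$, and so do its spectral projections.
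\bx

\begin{rem}
Part $(iii)$ and the aperiodic case recover \cite[Theorem~3.10]{Kribs}. For $n=1$, formula (\ref{laurent}) and part $(ii)$ are classical \cite{Gellar,Herrero,Shields}. Observe that, for uniformly bounded weights, $(i)$ and $(iii)$ are both $F_\sigma$ conditions in the product topology.
\end{rem}

Idempotents behave quite differently. A \emph{tree on} $\bbN$ is a set of finite sequences of positive integers which is closed under taking initial segments. It is \emph{ill-founded} if it has an infinite branch, and \emph{well-founded} otherwise. The trees form a compact metrizable space in the product topology, in which the ill-founded trees form a complete analytic set \cite[Theorem~27.1]{Kechris}. Consequently an analytic set is complete, and in particular not Borel, if its preimage under some continuous map is the set of ill-founded trees.

\begin{thm}\label{mainthm}
Let $1\leq n\leq\infty$ and let $\omega$ be any periodic word. The set of $\Lambda\in[\frac12,2]^{\fu}$ for which $\fsulam$ is strongly reducible is complete analytic in the product topology. In particular, it is not a Borel set.
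\end{thm}

\Prf
Each closed ball of $\mathcal B(\K_\omega)$ is compact and metrizable in the weak operator topology. The relations $X^2=X\neq0,I$ and $XT_i=T_iX$ are Borel conditions on $\Lambda$ and the matrix entries of $X$. So our set is a countable union of projections of Borel sets, and is analytic.

To prove completeness, we pass to functions on $\bbR/\bbZ$. Write $e(x)=e^{2\pi ix}$ and $\Delta_tf=f(\cdot+t)-f$. For a positive sequence $w$ on $\bbZ$, put
\[
\|f\|_w^2=\sum_m|\hat f(m)|^2w(m).
\]
Suppose that $w\geq1$ and $w(m\pm1)\leq4w(m)$, and let $H_w\subseteq L^2(\bbR/\bbZ)$ be the space where this norm is finite. Let the generator $g$ of $G_\omega$ raise levels by $p\geq1$, and define weights in $[\frac12,2]$ by
\begin{equation}\label{radial}
\beta(u)^2=w(\lfloor\ell(u)/p\rfloor)/w(0).
\end{equation}
For each $u$ with $0\leq\ell(u)<p$, the map $\eta_{g^mu}\mapsto w(0)^{-1/2}e(m\,\cdot)$ identifies the closed span of an orbit with $H_w$. By (\ref{laurent}), an operator in the commutant acts on all these copies of $H_w$ as multiplication by one function $\varphi\in H_w$, and every bounded multiplier of $H_w$ arises in this way. The idempotents correspond to characteristic functions. Call $1_E$ \emph{non-trivial} if $0<|E|<1$.

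It now suffices to construct sequences $w_\T$ as above, with each $w_\T(m)$ a continuous function of the tree $\T$, such that:
\begin{itemize}
\item[(A)] if $\T$ is ill-founded, then some non-trivial $1_E$ is a bounded multiplier of $H_{w_\T}$;
\item[(B)] if $\T$ is well-founded, then $H_{w_\T}$ contains no non-trivial $1_E$.
\end{itemize}

The construction uses the following building blocks. Fix $b=2^{10}$. For $L=b^K$ with $K\geq1$, and for real $\tau$ and $h$, put
\begin{align*}
w_0(m)&=1+\sum_{k=0}^{K-1}L^2b^{-2k}\,|e(b^{3k}m\tau)-1|^2,\\
W(m)&=w_0(m)+\Big(L^2+\frac{L^4}{w_0(m)}\Big)|e(mh)-1|^2 .
\end{align*}
We write $W=W[L,\tau,h]$. Thus
\begin{equation}\label{Wnorm}
\|f\|_W^2=\|f\|_{w_0}^2+L^2\|\Delta_hf\|_2^2+L^4\|\Delta_hf\|_{1/w_0}^2 .
\end{equation}
The next two lemmas show what such a norm permits and what it forces.

\begin{lem}\label{multiplier}
Let $F$ be a real continuous function on $\bbR/\bbZ$ such that:
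\begin{itemize}
\item[$(a)$] $\|\Delta_\tau F\|_\infty\leq2$ and $\|\Delta_hF\|_\infty\leq4$;
\item[$(b)$] for every $\theta$, the set $\{0,1,\ldots,L^3\}$ splits into at most four intervals, on each of which $i\mapsto F(\theta+i\tau)$ is monotone, with consecutive values at least $\frac12$ apart.
\end{itemize}
Then $\varphi=1_{\{F>0\}}$ satisfies $\|\varphi f\|_W\leq C\|f\|_W$ for all $f\in L^2$, where $C$ is an absolute constant.
\end{lem}

\Prf
Put $t_k=b^{3k}\tau$ and $S_k=\{|F|\leq4b^{3k}\}$, and let
\[
I_k(f)=L^2b^{-2k}\int_{S_k}|f|^2,\qquad Q_k(f)=L^2b^{-2k}\|\Delta_{t_k}f\|_2^2 .
\]
Then $\|f\|_{w_0}^2=\|f\|_2^2+\sum_{k<K}Q_k(f)$.

Let $k<K$. If $\theta\in S_k$ and $0\leq i<b^3$, then $\theta+it_k\in S_{k+1}$ by $(a)$. For any $\theta'$, at most $4\cdot17=68$ of these $i$ satisfy $\theta'-it_k\in S_k$. Indeed, on each interval in $(b)$ the corresponding values of $F$ are at least $b^{3k}/2$ apart, and they lie in an interval of length $8b^{3k}$. Now integrate
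\[
|f(\theta)|^2\leq2|\Delta_{it_k}f(\theta)|^2+2|f(\theta+it_k)|^2
\]
over $S_k$ and average over $i$. Since $\|\Delta_{it_k}f\|_2\leq b^3\|\Delta_{t_k}f\|_2$, we obtain
\[
\int_{S_k}|f|^2\leq2b^6\|\Delta_{t_k}f\|_2^2+136\,b^{-3}\int_{S_{k+1}}|f|^2 .
\]
Hence $I_k\leq2b^6Q_k+\frac12I_{k+1}$. As $I_K(f)\leq\|f\|_2^2$, summation gives the Hardy inequality
\begin{equation}\label{hardy}
\sum_{k=0}^KI_k(f)\leq4b^6\|f\|_{w_0}^2 .
\end{equation}

We have $\Delta_t(\varphi f)=\varphi(\cdot+t)\Delta_tf+(\Delta_t\varphi)f$. By $(a)$, $|\Delta_{t_k}\varphi|\leq1_{S_k}$ and $|\Delta_h\varphi|\leq1_{S_0}$. Therefore
\[
Q_k(\varphi f)\leq2Q_k(f)+2I_k(f),\qquad
L^2\|\Delta_h(\varphi f)\|_2^2\leq2L^2\|\Delta_hf\|_2^2+2I_0(f).
\]
With (\ref{hardy}), this bounds the first two terms of (\ref{Wnorm}) for $\varphi f$. It also shows that $\varphi$ is a multiplier for $\|\cdot\|_{w_0}$, with an absolute bound. Since $\varphi$ is real, duality gives the same bound for $\|\cdot\|_{1/w_0}$, and it holds for translates of $\varphi$ as well. This controls the contribution of $\varphi(\cdot+h)\Delta_hf$ to the third term. Finally, for $f_1\in L^2$,
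\[
L^2|\langle(\Delta_h\varphi)f,f_1\rangle|\leq I_0(f)^{1/2}I_0(f_1)^{1/2}\leq4b^6\|f\|_{w_0}\|f_1\|_{w_0}.
\]
Thus $L^2\|(\Delta_h\varphi)f\|_{1/w_0}\leq4b^6\|f\|_{w_0}$, which completes the estimate.
\bx

\begin{lem}\label{modulus}
Let $\varphi=1_E$ be non-trivial, and put $d(t)=\|\Delta_t\varphi\|_2^2$. Then $d$ is continuous and subadditive, and there is $c_0>0$ with $d(t)\geq c_0t$ for small $t>0$. For $W=W[L,\tau,h]$,
\begin{align}
d(h)&\leq L^{-2}\|\varphi\|_W^2,\label{first}\\
d(h)&\leq L^{-4}\|\varphi\|_W^2+L^3d(\tau).\label{second}
\end{align}
\end{lem}

\Prf
Since $\varphi$ is a characteristic function, $d(t)=\|\Delta_t\varphi\|_1$. So $d$ is continuous and subadditive. Choose $t_0\in(0,1)$ with $d(t_0)=2c_0>0$. For small $t$ there is an integer $i\leq1/t$ with $it$ so close to $t_0$ that $d(it)\geq c_0$. Hence $d(t)\geq c_0t$.

Inequality (\ref{first}) follows from (\ref{Wnorm}). As $w_0\geq1$, we have
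\[
|e(mh)-1|^2\leq|e(mh)-1|^2/w_0(m)+4(w_0(m)-1).
\]
Sum this against $|\hat\varphi(m)|^2$. The first term contributes at most $L^{-4}\|\varphi\|_W^2$. The second contributes
\[
4L^2\sum_{k<K}b^{-2k}d(b^{3k}\tau)\leq4L^2d(\tau)\sum_{k<K}b^k\leq L^3d(\tau).
\]
This proves (\ref{second}).
\bx

We now construct $w_\T$. Number the finite sequences of positive integers $1,2,3,\ldots$ so that the empty sequence is $1$ and each $j>1$ comes after its parent $j^-$. We call these numbers \emph{nodes}. Put
\[
N_s=b^{30^{2s-1}},\qquad M_s=b^{30^{2s}},
\]
so that $M_s=N_s^{30}$, $N_{s+1}=M_s^{30}$ and $M_{s+1}=M_s^{900}$. All these numbers are powers of $b$, so divisibility between them is the same as inequality. Given $\T$, define
\[
\sigma_s=\sum_{\substack{j\in\T\\ j^-\leq s<j}}\frac{M_{j^-}}{M_sM_j},\qquad
\sigma_s'=\sum_{\substack{j\in\T\\ j^-<s<j}}\frac{M_{j^-}}{M_sM_j}.
\]
The difference $\sigma_s-\sigma_s'$ consists of the terms indexed by the children of $s$ in $\T$. At each \emph{stage} $s\geq1$ we use three blocks $W[L,\tau,h]$. Each has $\tau=L^{-3}\sigma_s$, and the other parameters are
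\[
\begin{array}{lll}
W_s^{\rm I}: & L=N_s, & h=1/(L^3M_s);\\[2pt]
W_s^{\rm II}: & L=M_s^2, & h=1/(L^3M_s);\\[2pt]
W_s^{\rm III}: & L=N_{s+1}^4=M_s^{120}, & h=N_{s+1}^{-3}\sigma'_{s+1}.
\end{array}
\]
Let
\[
w_\T=\sum_{s\geq1}2^{-s}\big(W_s^{\rm I}+W_s^{\rm II}+W_s^{\rm III}\big).
\]

For each of these blocks, $\sqrt{w_0}$ is Lipschitz in $m$ with constant at most $2\pi L^3\tau\leq4\pi/M_{s+1}<\frac14$. So consecutive values of $w_0$ differ by a factor less than $2$. Also $L^2h\leq\frac1{100}$, and
\[
|e((m\pm1)h)-1|^2\leq2|e(mh)-1|^2+8\pi^2h^2 .
\]
It follows that
\[
W(m\pm1)\leq2w_0(m)+4\big(W(m)-w_0(m)\big)+16\pi^2L^4h^2\leq4W(m).
\]
Since $W(0)=1$, the series for $w_\T(m)$ converges uniformly in $\T$. The numbers $\sigma_s$ and $\sigma_s'$ are continuous in $\T$, and hence so is $w_\T(m)$. Moreover $w_\T\geq1$ and $w_\T(m\pm1)\leq4w_\T(m)$. It remains to prove (A) and (B).

\begin{lem}\label{illfounded}
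If $\T$ is ill-founded, then some non-trivial $1_E$ is a bounded multiplier of $H_{w_\T}$.
\end{lem}

\Prf
Let $1=j_0<j_1<\cdots$ be an infinite branch. Write $\rho(x)=\dist(x,\bbZ)$, and put
\[
F_0(\theta)=-\tfrac14+\sum_{k\geq0}2^{-k}\rho(M_{j_k}\theta),\qquad E=\{F_0>0\}.
\]
The continuous function $F_0$ is negative at $0$ and positive at $1/(2M_1)$, so $1_E$ is non-trivial. We show that, for each block, a positive multiple of $F_0$ satisfies the hypotheses of Lemma~\ref{multiplier}. The bound in that lemma is absolute, so summing over the blocks will finish the proof.

Fix a block at stage $s$, and write $M=M_s$. Let $r$ be determined by $j_{r-1}\leq s<j_r$, so that $1\leq r\leq s$, and put $P=M_{j_{r-1}}\leq M$. The node $j_r$ is the only node of the branch which indexes a term of $\sigma_s$.

Consider $M_i\tau$ modulo $1$, for any node $i$. The terms with $s<j<i$ are integers, because $L^3M\leq M^{361}\leq M_i/M_j$. The terms with $j>\max(i,s)$ add up to at most $2L^{-3}M^{-899}$. Hence
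\[
\rho(M_{j_k}\tau)\leq2L^{-3}M^{-899}\qquad(k\neq r),
\]
while $M_{j_r}\tau\equiv\varepsilon\pmod1$ for a number $\varepsilon$ with
\[
L^{-3}P/M\leq\varepsilon<\tfrac32L^{-3}.
\]
Put $\delta=2^{-r}\varepsilon$ and $F=F_0/\delta$. Since $2^r\leq M$, we have $\delta\geq L^{-3}M^{-2}$.

The terms of $F$ with $k\neq r$ contribute at most $4M^{-897}<\frac12$ to $|\Delta_\tau F|$. The $r$th term of $F(\theta+i\tau)$ is $\varepsilon^{-1}\rho(M_{j_r}\theta+i\varepsilon)$, and it changes by at most $1$ when $i$ increases by $1$. It changes by exactly $\pm1$, with a fixed sign, as long as $M_{j_r}\theta+i\varepsilon$ stays in one interval $[\frac l2,\frac{l+1}2)$ with $l\in\bbZ$. As $L^3\varepsilon<\frac32$, at most four such intervals are met for $0\leq i\leq L^3$. This proves $(b)$ and the first half of $(a)$.

For blocks I and II, $M_ih$ is an integer when $i>s$. Hence
\[
\|\Delta_hF_0\|_\infty\leq h\sum_{k<r}2^{-k}M_{j_k}\leq4\cdot2^{-r}Ph\leq4\delta .
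\]
For block III, every term of $h$ has $j^-\leq s$ and $j>s+1$. In $M_ih$ the terms with $j<i$ are integers, and those with $j\geq i$ add up to at most $2M_s/M_{s+1}$. Hence $\|\Delta_hF_0\|_\infty\leq4M^{-899}\leq\delta$. So $(a)$ holds in every case.
\bx

\begin{lem}\label{wellfounded}
If $\T$ is well-founded, then $H_{w_\T}$ contains no non-trivial $1_E$.
\end{lem}

\Prf
Suppose that $\varphi=1_E$ is non-trivial and $B=\|\varphi\|_{w_\T}^2<\infty$. Then $\|\varphi\|_W^2\leq2^sB$ for each block $W$ at stage $s$. Let $d$ be as in Lemma~\ref{modulus}, and put $h_j=1/(N_j^3M_j)$. Call the node $j$ \emph{light} if $d(h_j)\leq N_j^{-7/2}$, and \emph{heavy} otherwise.

In block I or II at stage $s$, the term of $\tau$ with index $j$ is
\[
\frac{N_j^3M_{j^-}}{L^3M_s}\,h_j .
\]
The factor in front of $h_j$ is at most $N_j^3$, and it is an integer because $N_j^3\geq M_s^{90}\geq L^3M_s$. So if $t$ is a sum of terms of $\tau$ with light indices, then subadditivity and continuity give
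\begin{equation}\label{light}
d(t)\leq\sum_{j>s}N_j^{-1/2}\leq2M_s^{-15}.
\end{equation}

Suppose that $s\geq2$ and that all children of $s$ in $\T$ are light. Inequality (\ref{first}) for $W_{s-1}^{\rm III}$ gives $d(N_s^{-3}\sigma_s')\leq2^sBN_s^{-8}$. With (\ref{light}), this yields
\[
d(N_s^{-3}\sigma_s)\leq2^sBN_s^{-8}+2M_s^{-15}.
\]
Now (\ref{second}) for $W_s^{\rm I}$ gives
\[
d(h_s)\leq2^sBN_s^{-4}+2^sBN_s^{-5}+2N_s^3M_s^{-15}.
\]
This is less than $N_s^{-7/2}$ for all $s$ beyond some $s_0$. Thus every heavy node $s>s_0$ has a heavy child in $\T$, and iterating would produce an infinite branch. Therefore all nodes $s>s_0$ are light.

For $s>s_0$, then, (\ref{light}) applies to the whole of $\tau$ in $W_s^{\rm II}$. In this block $L=M_s^2$ and $h=M_s^{-7}$. By Lemma~\ref{modulus},
\[
c_0M_s^{-7}\leq d(M_s^{-7})\leq2^sBM_s^{-8}+2M_s^{-9}
\]
for all large $s$, which is impossible.
\bx

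Lemmas~\ref{illfounded} and~\ref{wellfounded} are (A) and (B), so Theorem~\ref{mainthm} is proved.
\bx

\begin{rem}
The use of a Hardy inequality in Lemma~\ref{multiplier} follows the classical treatment of characteristic functions as multipliers of fractional Sobolev spaces \cite{Str}. The function $F_0$ is a lacunary variant of Takagi's function. Its role is to produce a set $E$ whose jumps at the frequency $M_{j_k}$ are smoothed out by the next frequency on the branch. Lemma~\ref{wellfounded} shows that every non-trivial characteristic function in $H_{w_\T}$ needs such a chain of frequencies.
\end{rem}

We turn to unitaries which carry one algebra onto another without being required to match the generators.

\begin{thm}\label{classify}
For $1\leq n<\infty$, the following assertions are equivalent.
\begin{itemize}
\item[$(i)$] The algebras $\fsulam$ and $\fS_{\omega',\Lambda'}$ are unitarily equivalent.
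\item[$(ii)$] There are a permutation $\pi$ of the letters and numbers $r_i>0$ such that $(T_1,\ldots,T_n)$ is unitarily equivalent to $(r_1T'_{\pi(1)},\ldots,r_nT'_{\pi(n)})$.
\item[$(iii)$] There are such $\pi$ and $r_i$, and a bijection $g:\fu\to\bbF_{\omega'}$, with $g(iu)=\pi(i)g(u)$ and $\lambda_{iu}=r_i\lambda'_{g(iu)}$ for all $i$ and $u$.
\end{itemize}
\end{thm}

\Prf
The unitary $\xi_u\mapsto\xi'_{gu}$ shows that $(iii)$ implies $(ii)$. The converse is the last assertion of Proposition~\ref{intertwine}, applied after the letters of $T'$ have been relabelled and rescaled. Clearly $(ii)$ implies $(i)$.

Assume $(i)$. We may suppose that $T$ and $T'$ act on the same space and generate the same algebra $\fS$. Then $\fS$ carries two gauge actions, $\gamma$ and $\gamma'$. Let $\G$ be the group of automorphisms they generate. Each element of $\G$ is implemented by a unitary, so we are free to replace $T'$ by $\kappa(T')$ for $\kappa\in\G$.

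Extend $z\mapsto\gamma_z(A)$ from $\bbT^n$ to the closed polydisc by the Poisson integral. Then $\gamma_z$ is weak$^*$ continuous and replaces the coefficients $a_v$ of Proposition~\ref{series} by $z^va_v$. So it is an endomorphism of $\fS$. By a \emph{character} we mean a nonzero weak$^*$ continuous multiplicative linear functional $\psi$ on $\fS$. It is determined by its \emph{coordinates} $\psi(T_i)$, and its \emph{support} is $\{i:\psi(T_i)\neq0\}$. The function $z\mapsto\psi(\gamma_zA)$ belongs to the polydisc algebra, and its Taylor series is obtained by collecting terms in $\sum_va_v\psi(T_v)z^v$. Comparing Taylor coefficients gives the following fact.
\begin{itemize}
\item[$(*)$] If $\chi$ is a character and $\chi(\gamma_zA)=0$ for all $z\in\bbT^n$, then $\psi(A)=0$ for every character $\psi$ whose support is contained in that of $\chi$.
\end{itemize}
The same statements hold for $T'$. Let $o$ and $o'$ be the characters given by the constant coefficient in the two expansions.

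\begin{lem}\label{origin}
There is $\kappa\in\G$ with $o'=o\circ\kappa$.
\end{lem}

\Prf
Let $O$ and $O'$ be the $\G$-orbits of $o$ and $o'$. Choose $\chi\in O$ whose support $J$ has the largest possible size, and let $Y$ be the set of characters with support contained in $J$.

Fix $i\notin J$ and $y\in\bbT^n$, and put $f_j(z)=\chi(\gamma_y\gamma'_zT_j)$. For $j\in J$ we have $f_j(1,\ldots,1)\neq0$. By maximality of $J$, the product $f_i\prod_{j\in J}f_j$ vanishes on $\bbT^n$. The polydisc algebra is an integral domain, so $f_i=0$. By $(*)$, every $\psi\in Y$ annihilates $\gamma'_zT_i$. Thus $\psi\circ\gamma_z'\in Y$ for all $z$ in the closed polydisc. It follows that $Y$ is $\G$-invariant and contains $o'=o\circ\gamma'_0$. Hence $O'\subseteq Y$.

Define $\chi'$, $J'$ and $Y'$ in the same way, using $O'$ and $T'$. For $i\notin J$, the operator $T_i$ is annihilated by $O'$, and hence by $Y'$, using $(*)$ for $T'$. So $Y'\subseteq Y$, and by symmetry $Y=Y'$. If $J$ or $J'$ is empty, then $o=o'$. Assume that neither is empty.

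The coordinates identify $Y$ with a bounded subset of $\bbC^J$. It is invariant under coordinatewise multiplication by the closed polydisc, and it contains the point $\chi$, which has no zero coordinate. Its interior $D$ is therefore a non-empty union of open polydiscs centred at $o=0$, and each function $\psi\mapsto\psi(A)$ is holomorphic on $D$. Define $D'\subseteq\bbC^{J'}$ in the same way. The changes of coordinates $D\to\bbC^{J'}$ and $D'\to\bbC^J$ are holomorphic and injective. By invariance of domain, $|J|=|J'|$ and both maps are open. So $D$ and $D'$ are the same subset of $Y$, and $o'\in D$. For the same reason, $\G$ acts on $D$ by biholomorphisms. We finish by showing that $O=D$.

For $x\in\bbR^J$, let $R_x\in\G$ act on $D$ by rotating the $j$th coordinate through the angle $x_j$. Let $V$ be the real span of the velocities, at the point $0$, of the flows $t\mapsto\kappa R_{tx}\kappa^{-1}$, for $\kappa\in\G$ and $x\in\bbR^J$. Composing $\kappa$ with multiplication by $\sqrt{-1}$ shows that $V$ is a complex subspace. Take $\kappa$ which sends $\chi$ to $0$. The velocities of the flows $R_{tx}$ at $\chi$ span $\bbC^J$ over $\bbC$, and the derivative of $\kappa$ at $\chi$ is invertible. Hence $V=\bbC^J$.

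Compose $2|J|$ flows whose velocities form a real basis. The inverse function theorem shows that $O$ contains a neighbourhood of $0$. The Carath\'eodory distance of the bounded domain $D$ induces its topology and is invariant under biholomorphisms. So $O$ contains a Carath\'eodory ball of one fixed radius about each of its points. It is therefore open and closed in the connected set $D$.
\bx

Replace $T'$ by $\kappa(T')$, and redefine $\gamma'$ and $\G$ accordingly. Now $o=o'$. Let $\fI_k$ be the weak$^*$ closed span of the products of $k$ elements of $\ker o$. By the proof of Proposition~\ref{series}, $\fI_k$ consists of the operators with no terms of degree less than $k$, in either expansion. For $z=(\zeta,\ldots,\zeta)\in\bbT^n$, both $\gamma_z$ and $\gamma_z'$ act on $\fI_k/\fI_{k+1}$ as $\zeta^k$. So $\alpha=\gamma_z^{-1}\gamma'_z$ acts trivially on these quotients.

Suppose that $\alpha(T_i)\neq T_i$. Let $P$ be the lowest homogeneous part of the difference, and let $k\geq2$ be its degree. Then $\alpha^m(T_i)\equiv T_i+mP$ modulo $\fI_{k+1}$ for all $m\geq1$. This is impossible, since $\|\alpha^m(T_i)\|=\|T_i\|$ and the coefficient functionals are bounded. Hence $\gamma_z=\gamma'_z$ for these $z$. Comparing eigenspaces, we see that the $T_i$ and the $T'_i$ span the same $n$-dimensional space $\E$.

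The group $\G$ acts on $\E$ by linear isometries of the operator norm, so it preserves an inner product. The $T_i$ are orthogonal for this inner product, being eigenvectors for distinct characters of the gauge action. So are the $T_i'$. The image $\mathcal U$ of $\G$ in the unitary group of $\E$ is arcwise connected. By Yamabe's theorem \cite{Yamabe}, an arcwise connected subgroup of a Lie group is a connected Lie subgroup.

Use the normalized $T_i$ as a basis of $\E$. The complexified Lie algebra of $\mathcal U$ contains all diagonal matrices, so it is spanned by matrix units. It is closed under adjoints and brackets, so it is a direct sum of full matrix blocks. Thus $\mathcal U$ is the product of the unitary groups of these blocks. Each block is invariant under $\gamma'$, and is therefore spanned by some of the $T'_i$. Hence some $\kappa\in\G$ satisfies $\kappa(T_i)=r_iT'_{\pi(i)}$, for a permutation $\pi$ and numbers $r_i>0$. This is $(ii)$.
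\bx

\begin{rem}
The plan of this proof comes from Sunada's classification of Reinhardt domains \cite{Sunada} and from Cartan's uniqueness theorem, as used in \cite{AL}. Moving the origin by means of two rotation groups is an idea found in \cite{KU} and \cite{DRS}. For arbitrary weights the characters need not fill out a domain in $\bbC^n$, and $o$ may be the only one. The choice of $J$ in Lemma~\ref{origin} deals with this. The proof also stays inside a group of unitarily implemented automorphisms, which is what allows us to recover the weights themselves.
\end{rem}

\begin{thm}\label{reflexive}
For $2\leq n\leq\infty$, every algebra $\fsulam$ is reflexive.
\end{thm}

\Prf
Let $A$ leave invariant every invariant subspace of $\fsulam$. Then $A\eta_u=\sum_va_v(u)\eta_{vu}$ for some scalars $a_v(u)$. Call two vertices \emph{separated} if they have no common descendant, where a vertex counts as its own descendant. Let $u$ and $y$ be separated. Every vector in the closure of $\fsulam(\eta_u+\eta_y)$ has equal coefficients at $\eta_{vu}$ and $\eta_{vy}$. Applying this to $A(\eta_u+\eta_y)$ gives $a_v(u)=a_v(y)$.

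Any two vertices $u$ and $u'$ have a common ancestor $ix$. For a letter $j\neq i$, the vertex $jx$ is separated from both of them. So $a_v(u)$ does not depend on $u$, and $A\in\fsulam$ by Proposition~\ref{series}.
\bx

\section{Examples}\label{S:examples}

\begin{eg}\label{eg:power}
Let $\omega$ be periodic, and define the weights from a sequence $w$ as in (\ref{radial}). By \cite[Theorem~10]{HMW}, convolution with the kernel $1/m$, $m\neq0$, is bounded on $\ell^2(\bbZ,w)$ if and only if $w$ satisfies the condition $A_2$:
\[
\sup_J|J|^{-2}\sum_{m\in J}w(m)\sum_{m\in J}w(m)^{-1}<\infty,
\]
where $J$ runs over finite intervals. Away from $m=0$, the Fourier coefficients of an arc are a combination of two modulations of this kernel. So $A_2$ implies strong reducibility.

Take $w(m)=(1+|m|)^a$ with $a>0$. The shift is irreducible, although its commutant is not scalar. For $a<1$ the condition $A_2$ holds, and the shift is strongly reducible. For $a\geq1$ it is not, since Lemma~\ref{modulus} gives
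\[
\sum_m|m|\,|\widehat{1_E}(m)|^2\asymp\int_0^{1/2}d(t)\,t^{-2}\,dt=\infty
\]
for every non-trivial $1_E$.

This may suggest that $A_2$ is the right criterion, at least for even sequences $w$. It is not. The sequences $w_\T$ are even, and the trees for which $w_\T$ satisfies $A_2$ form a Borel set of ill-founded trees. So some ill-founded tree gives a strongly reducible shift for which $A_2$ fails.
\end{eg}

\begin{eg}\label{eg:hyper}
Let $n\geq2$ and let $\omega$ be arbitrary. We construct weights for which $\fS=\fsulam$ is not hyper-reflexive. That is, there is no constant $C$ with
\[
\dist(A,\fS)\leq C\sup_{\|x\|=1}\dist(Ax,\fS x)\qquad\text{for all }A.
\]
For $k\geq1$, consider the word $v_k=21^k2$ and the vertex $u_k=21^k$. The $u_k$ are pairwise separated. Let $P_k$ consist of the vertices after $u_k$ on the path from $u_k$ to $v_k^2u_k$. Give weight $1$ to each vertex of $\bigcup_kP_k$. List the other vertices as $y_1,y_2,\ldots$, and put $\lambda_{y_j}=1/j$.

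We claim that
\[
\varepsilon_k=\sup\{\|T_{v_k}\xi_y\|:y\neq u_k,\ v_ku_k\}\longrightarrow0 .
\]
The word $v_k$ occurs in $v_l^2$ only when $l=k$, and then only in the two obvious places. So for $y\neq u_k,v_ku_k$, the vertices after $y$ on the path to $v_ky$ include some $y_j$. Each $y_j$ is adjacent to at most one $P_l$. Hence the paths which meet $\{y_1,\ldots,y_r\}$ and no other $y_j$ lie in a finite set, and have bounded length. Thus $\varepsilon_k\leq1/r$ for large $k$, proving the claim.

Let $A_k$ be the rank one partial isometry sending $\xi_{v_ku_k}$ to $\xi_{v_k^2u_k}$. Each element of $\fS$ has equal matrix entries at $(v_ku_k,u_k)$ and $(v_k^2u_k,v_ku_k)$. So $\dist(A_k,\fS)\geq\frac12$. Let $x$ be a unit vector with coordinates $a$ and $a'$ at $u_k$ and $v_ku_k$. Then
\[
\|A_kx-T_{v_k}x\|\leq|a|+\varepsilon_k,\qquad
\|A_kx-(a'/a)T_{v_k}^2x\|\leq\varepsilon_k/|a|\quad(a\neq0).
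\]
Use the first estimate if $|a|\leq\sqrt{\varepsilon_k}$, and the second otherwise. We obtain $\dist(A_kx,\fS x)\leq\sqrt{\varepsilon_k}+\varepsilon_k$, which tends to $0$.
\end{eg}

\subsection{Concluding Remarks and Open Problems}

The proof of Theorem~\ref{classify} uses finite-dimensional complex analysis and the compactness of a group of isometries. We do not know how to do without either.

\begin{prob}
Does Theorem~\ref{classify} hold for $n=\infty$? Is there a corresponding classification of the algebras up to similarity?
\end{prob}

Theorem~\ref{reflexive} settles the reflexivity half of \cite[Problem~4.6]{Kribs}. For the other half we have shown only that both possibilities occur.

\begin{prob}
For which weights is $\fsulam$ hyper-reflexive? Is it enough that the weights be bounded away from zero?
\end{prob}

\end{document}
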